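\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Global existence and breakdown for expanding viscous gases]{A sharp threshold between global existence and finite time breakdown for the three-dimensional compressible Navier-Stokes equations with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

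\begin{abstract}
We study the 3-D isentropic compressible Navier-Stokes equations with pressure $A\rho^\gamma$ and viscosities $\alpha\rho^\delta$, $\beta\rho^\delta$, where $\gamma,\delta>1$. Under restrictions on the parameters, Xin and Zhu obtained global regular solutions when the density is small in $H^3$ and the velocity is expanding. We show that their theorem is false without restrictions: an arbitrarily small density, with initial velocity $x$, can produce a singularity in finite time. For every $\delta>1$ and all bulk viscosities above an explicit bound, the theorem holds if and only if $\gamma\le\gamma_*$, with $\gamma_*$ explicit. If $H^3$ is replaced by $H^8$, it holds for all physical parameters.
\end{abstract}
\maketitle

\section{Introduction}

The density $\rho\ge0$ and the velocity $u$ of a viscous polytropic gas in $\R^3$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
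(\rho u)_t+\dv(\rho u\otimes u)+\nabla(A\rho^\gamma)=\dv\big(\rho^\delta\St(u)\big),\\
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho\to0\ \text{ as }|x|\to\infty,
\end{cases}
\end{equation}
where $\St(u)=\alpha(\nabla u+(\nabla u)^\top)+\beta\dv u\,\mathbb I_3$. We always assume
\begin{equation}\label{phys}
A>0,\quad\gamma>1,\quad\delta>1,\quad\alpha>0,\quad2\alpha+3\beta\ge0,
\end{equation}
and we put
\[
\nu=2\alpha+\beta,\quad M=\frac{2\alpha+3\beta}{\nu}\in[0,3),\quad m=\delta M,\quad b=\frac{3\delta-2}2,\quad b_\gamma=\frac{3(\gamma-1)}2 .
\]
The norms of $L^p(\R^3)$ and $H^s(\R^3)$ are written $|\cdot|_p$ and $\|\cdot\|_s$. The notation $f\approx g$ means $C^{-1}g\le f\le Cg$.

Both the time evolution and the viscosity in \eqref{ns} degenerate at vacuum. Weak solutions of such systems have been constructed with the Bresch-Desjardins (BD) entropy \cite{BD}, see Li-Xin \cite{LX} and Vasseur-Yu \cite{VY}. For $\delta>1$, local smooth solutions with vacuum are due to Li-Pan-Zhu \cite{LPZ} and Geng-Li-Zhu \cite{GLZ}. Xin-Zhu \cite{XZ} found global ones, using the dispersive mechanism of Serre \cite{Se} and Grassin \cite{Gr}. Let $\widehat u$ solve $\widehat u_t+\widehat u\cdot\nabla\widehat u=0$ with $\widehat u|_{t=0}=u_0$.

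\begin{definition}[\cite{XZ}]
A distributional solution of \eqref{ns} in $[0,T]\times\R^3$ is regular if $\rho\ge0$, if $u_t+u\cdot\nabla u=0$ where $\rho=0$, and if, for all $s'\in[2,3)$,
\begin{gather*}
\big(\rho^{\frac{\delta-1}2},\rho^{\frac{\gamma-1}2},u-\widehat u\big)\in C([0,T];H^{s'}_{loc})\cap L^\infty([0,T];H^3),\\
\rho^{\frac{\delta-1}2}\nabla^4u\in L^2([0,T];L^2).
\end{gather*}
\end{definition}

For an integer $s\ge3$, consider the conditions
\begin{itemize}
\item[$(A_1)$] $\rho_0\ge0$ and $\big\|\rho_0^{\frac{\gamma-1}2}\big\|_s+\big\|\rho_0^{\frac{\delta-1}2}\big\|_s\le D_0$;
\item[$(A_2)$] $|\nabla u_0|_\infty+\|\nabla^2u_0\|_{s-1}\le N_0$ and $\operatorname{Dist}(\operatorname{Sp}(\nabla u_0(x)),\R_-)\ge\kappa$ for all $x$.
\end{itemize}
We say that $(G_s)$ \emph{holds} if for all $N_0,\kappa>0$ there is $D_0>0$ such that all data satisfying $(A_1)$-$(A_2)$ generate a unique global regular solution.

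The main theorem of \cite{XZ} states that $(G_3)$ holds if $M=0$, or $\delta=\gamma$, or $\delta\ge2\gamma-1$. A part of the range $m<b$ is also covered there. The recent free boundary analogue in $H^s$, by Zhang-Zhao-Zhu \cite{ZZZ}, likewise needs $M=0$ or a condition which implies $\gamma\le\delta$.

Large data have been treated under spherical symmetry. For the BD law $\beta=2\alpha(\delta-1)$ with $\delta>1$, Huang-Li \cite{HL} and Fan-Huang-Lei \cite{FHL} proved global regularity, in certain ranges of $\gamma$, for positive densities and data smooth at the center. For $\frac23\le\delta\le1$ and $1\le\gamma\le6\delta-3$, Li-Wu (see \cite{LW} and the account in \cite[\S1.1]{FHL}) showed that radial $H^3$ solutions away from vacuum are global if $m\le\frac32$, and can form a vacuum at the center if $m>\frac32$.

These works leave open whether $(G_3)$ holds under \eqref{phys} alone. We prove that it does not, and we locate the exact threshold when the bulk viscosity is large.

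\subsection{Symmetric formulation}
We use the unknowns of \cite{GLZ,XZ} in expanding coordinates. Let
\begin{gather*}
\tau=\log(1+t),\qquad y=\frac x{1+t},\qquad v=u-y,\qquad D=\partial_\tau+v\cdot\nabla_y,\\
h=(1+t)^{-\frac12}\rho^{\frac{\delta-1}2},\qquad c=\frac{2\sqrt{A\gamma}}{\gamma-1}\rho^{\frac{\gamma-1}2}.
\end{gather*}
For a regular solution, $U=(h,c,v)$ solves, with derivatives taken in $y$,
\begin{equation}\label{sys}
\begin{cases}
Dh+bh+\frac{\delta-1}2h\dv v=0,\\[2pt]
Dc+b_\gamma c+\frac{\gamma-1}2c\dv v=0,\\[2pt]
Dv+v+\frac{\gamma-1}2c\nabla c=h^2\dv\St(v)+\frac\delta{\delta-1}\St(v)\nabla h^2+\frac{\nu m}{\delta-1}\nabla h^2.
\end{cases}
\end{equation}
The last term is a negative pressure, created by the bulk viscosity and the expansion. That such a term may break up an expanding fluid is a known idea in physics, see \cite{RT}. Formally, as long as $c\ll h$, it amplifies relative density perturbations of wavelength less than $h$ at the rate $e^{m\tau}$.

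\subsection{Singularity formation}
For $m\ge\frac32b$ define
\[
\gamma_*=\delta+\frac{\delta-1}{4m-6\delta+3}\in\Big(\delta,\ \delta+\frac13\Big].
\]

\begin{theorem}\label{T1}
Assume \eqref{phys}, $\gamma>\gamma_*$ and
\begin{equation}\label{large}
M>\frac94-\frac3{4\delta},\qquad\text{that is,}\qquad m>\frac34(3\delta-1).
\end{equation}
Let $u_0(x)=x$. For every $D_0>0$ there is a radial, compactly supported $\rho_0$ which satisfies $(A_1)$ with $s=3$, and for which the regular solution of \eqref{ns} has a finite life span. Up to the breakdown, $\rho\le C|\rho_0|_\infty(1+t)^{-3}$.
\end{theorem}

\subsection{Global-in-time well-posedness}
Set
\[
\sigma_*=\begin{cases}
b&\text{if }\gamma\ge\delta+\frac13\quad\text{(Case I)},\\
+\infty&\text{if }\gamma\le\delta\quad\text{(Case II)},\\
\frac{\gamma-1}{2(\gamma-\delta)}>b&\text{if }\delta<\gamma<\delta+\frac13\quad\text{(Case III)}.
\end{cases}
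\]

\begin{theorem}\label{T2}
Assume \eqref{phys}, and let $s\ge3$ be an integer with
\begin{equation}\label{cond}
m-b<\Big(s-\frac52\Big)\sigma_*.
\end{equation}
In Case III with $s=3$, equality is also allowed. Then $(G_s)$ holds. The solution satisfies $|\nabla u|_\infty\le C(1+t)^{-1}$, and $(1+t)^3\rho\approx\rho_0$ along particle paths.
\end{theorem}

The two theorems give our main result.

\begin{theorem}\label{T3}
Assume \eqref{phys}.
\begin{enumerate}
\item $(G_8)$ holds with no further condition on $(\gamma,\delta,\alpha,\beta)$.
\item If $M<\frac94-\frac3{2\delta}$, then $(G_3)$ holds for every $\gamma>1$.
\item If $M>\frac94-\frac3{4\delta}$, then $(G_3)$ holds if and only if $\gamma\le\gamma_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every case in \cite{XZ} has $m<b$ or $\gamma\le\delta$, and so is contained in Theorem \ref{T2} with $s=3$. For the BD law, $m=2b$. Hence $(G_4)$ always holds for this law, whereas for $\delta>\frac53$ the statement $(G_3)$ holds exactly when $\gamma\le\delta+\frac{\delta-1}{6\delta-5}$. There is no conflict with \cite{HL,FHL}, since our singular data, though in $H^3$, are not $C^2$ at the center. As $\delta\to1$, \eqref{large} becomes the threshold $m>\frac32$ of Li-Wu.
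\end{remark}

\begin{remark}
We do not decide $(G_3)$ when $\frac94-\frac3{2\delta}\le M\le\frac94-\frac3{4\delta}$ and $\gamma>\gamma_*$, nor when $M=\frac94-\frac3{2\delta}$ and $\gamma=\gamma_*$. All other parameters are settled above.
\end{remark}

The paper is arranged as follows. In \S2 we recall the decay of $\widehat u$ and derive the top order energy inequalities. Theorem \ref{T1} is proved in \S3. The initial density there is a staircase with infinitely many small steps near the center. We show that inertia stays negligible in this core, and that the core can then be stretched only by a bounded factor, while the surrounding gas forces it to keep growing. The local theory is given in \S4, and Theorems \ref{T2} and \ref{T3} are proved in \S5 and \S6. The appendix lists three standard inequalities.

\section{Preliminary}

Put $\widehat v=\widehat u-y$. In the variables $(\tau,y)$, Grassin's estimates read as follows.

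\begin{proposition}[{\cite{Gr}, \cite[Proposition 2.1]{XZ}}]\label{burgers}
Under $(A_2)$, $\widehat u$ exists for all $t\ge0$, and
$|\nabla\widehat v|_\infty+\|\nabla^2\widehat v\|_{s-1}\le C(s,N_0,\kappa)e^{-\tau}$.
\end{proposition}

Let $U$ solve \eqref{sys}, with $\nabla U$, $h$, $c$ bounded, $\nabla^sU\in L^\infty L^2$ and $h\nabla^{s+1}v\in L^2L^2$. Denote by $\cN$ the sum of all products $\prod_j|\nabla^{i_j}U|$ of two or three factors with $i_j\ge1$ and $\sum_j(i_j-1)=s-1$. Let $0\le\chi\le1$ be Lipschitz with $D\chi=0$, and let $\Omega=\chi^J$ with $J\ge2s$. Writing $(h_a,c_a,v_a)=\partial^aU$, define for $k>0$
\[
E=\sum_{|a|=s}\int\Omega\big(kh_a^2+c_a^2+|v_a|^2\big),\qquad
\cM=\cN+(h+c)\frac{|\nabla\chi|}\chi|\nabla^sU|.
\]
Part (a) below is an optimally weighted form of the computation in \cite[\S5]{XZ}.

\begin{lemma}\label{energy}
Let $\epsilon=\epsilon(\tau)>0$ be sufficiently small.

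\textup{(a)} If $k=4\nu\max\{m,b\}/(\delta-1)^2$, then
\[
\frac{\dd E}{\dd\tau}\le\big(2(m-b)_++C\epsilon\big)E+\frac C\epsilon\int\Omega\cM^2.
\]

\textup{(b)} Suppose that $h\le\omega(\tau)c$ on $\{\chi>0\}$, with $\omega\le C$. If $k$ is a small fixed number, then
\[
\frac{\dd E}{\dd\tau}\le C(\epsilon+\omega^2)E+\frac C\epsilon\int\Omega\cM^2.
\]
\end{lemma}

\begin{proof}
Applying $\partial^a$ to \eqref{sys} gives
\begin{align*}
Dh_a+bh_a+\tfrac{\delta-1}2h\dv v_a&=O(\cN),\\
Dc_a+b_\gamma c_a+\tfrac{\gamma-1}2c\dv v_a&=O(\cN),\\
Dv_a+v_a+\tfrac{\gamma-1}2\nabla(cc_a)&=\dv(h^2\St(v_a))+\tfrac{2\nu m}{\delta-1}\nabla(hh_a)\\
&\quad+\dv\big(hO(\cN)\big)+O\big(\cN+h|\nabla h||\nabla^{s+1}v|\big).
\end{align*}
Only the terms $h\nabla^ih\nabla^{s+2-i}v$ with $2\le i\le s+1$ need comment. They take the stated form after repeated use of
$\nabla^ih\nabla^jv=\nabla(\nabla^{i-1}h\nabla^jv)-\nabla^{i-1}h\nabla^{j+1}v$.

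We test the equations with $\Omega(kh_a,c_a,v_a)$. This is justified by Friedrichs' commutator lemma, because $U$ and $\Omega$ are Lipschitz. The two acoustic terms cancel up to a term containing $\nabla\Omega$. The expression $\partial_iV_j\partial_jV_i-(\dv V)^2$ is a divergence. Modulo multiples of it, $\St(V):\nabla V$ equals $\alpha|\curl V|^2+\nu(\dv V)^2$, and $|\nabla V|^2$ equals $|\curl V|^2+(\dv V)^2$. Hence, summing over $a$,
\begin{multline*}
\frac12\frac{\dd E}{\dd\tau}+\int\Omega\big(bkh_a^2+\alpha h^2|\curl v_a|^2+\nu h^2(\dv v_a)^2\big)\\
\le-k\frac{\delta-1}2\int\Omega h_ah\dv v_a+\frac{2\nu m}{\delta-1}\int\Omega v_a\cdot\nabla(hh_a)+CI,
\end{multline*}
where $I=\int\Omega\cM(\cM+|\nabla^sU|+h|\nabla^{s+1}v|)$. By the second equivalence and Young's inequality,
\[
CI\le\epsilon\int\Omega h^2\big(|\curl v_a|^2+(\dv v_a)^2\big)+C\epsilon E+\frac C\epsilon\int\Omega\cM^2 .
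\]

For (a), let $\bar m=\max\{m,b\}$. After an integration by parts, the two cross terms are at most
\[
2\sqrt{\nu\bar mk}\int\Omega|h_a||h\dv v_a|+CI\le\int\Omega\Big((\nu-\epsilon)h^2(\dv v_a)^2+\frac{\nu\bar m}{\nu-\epsilon}kh_a^2\Big)+CI.
\]
This proves (a).

For (b), differentiate the identity $c\nabla h=\iota h\nabla c$, where $\iota=\frac{\delta-1}{\gamma-1}$. We get $c\nabla h_a-\iota h\nabla c_a=O(\cN)$, and therefore
\[
\nabla\big(hh_a-\iota h^2c^{-1}c_a\big)=O(\cN)\quad\text{in }\{\chi>0,\ c>0\}.
\]
The bracket is $O(c|\nabla^sU|)$. Multiplying it by $\min\{1,(jc-1)_+\}$ and letting $j\to\infty$ extends the identity across the vacuum. So the cross terms are at most $C\int\Omega(k|h_a|+\omega|c_a|)|h\dv v_a|+CI$. For small $k$, Young's inequality gives (b).
\end{proof}

\section{Singularity formation}

This section proves Theorem \ref{T1}, and its auxiliary notation is local to it. We write $t$ for $1+t$, so the initial time is $t=1$. Put
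\[
n=3\delta-m\in(0,3\delta).
\]
Given $\ell>0$, we measure lengths in units of $\ell$ and densities in units of $\rho_c$, where $\nu\rho_c^{\delta-1}=\ell^2$. This preserves $M$ and $u_0=x$. It replaces $\nu$ by $1$ and $A$ by $\widetilde A=A\rho_c^{\gamma-\delta}/\nu$.

\subsection{The radial equations}
By uniqueness (Theorem \ref{local} below), radial data give a radial solution. Write $u=(1+G)x/t$ and $r=|x|$. A prime denotes $r\partial_r$, and $D=t(\partial_t+u\cdot\nabla)$. The particle with initial radius $\xi$ is at $r=t\lambda(t,\xi)\xi$. For any function $F$,
\begin{equation}\label{kin}
D\log\lambda=G,\quad D\log(t^3\rho)=-G'-3G,\quad D(F')=(DF)'-G'F'.
\end{equation}
Conservation of mass reads
\begin{equation}\label{mass}
(t\lambda)^3=\frac3{\xi^3}\int_0^\xi\frac{\rho_0}{\rho}\,\tilde\xi^2\dd\tilde\xi .
\end{equation}
Introduce
\[
d=\frac{t\rho^{\delta-1}}{r^2},\qquad q=d\,(\log\rho)'=\frac{t\,\partial_r\rho^{\delta-1}}{(\delta-1)r},\qquad p=\widetilde A\gamma t\rho^{\gamma-\delta}.
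\]
The momentum equation becomes
\begin{equation}\label{G0}
DG+G+G^2=d(G''+3G')+q\big(\delta G'+m(1+G)-p\big).
\end{equation}
By \eqref{kin}, $Dq=q\big(1-(3\delta-1)(1+G)-\delta G'\big)-d(G''+3G')$. Adding the two equations, we obtain
\begin{equation}\label{qG}
D(q+G)+G+G^2=\big(2-n-(n-1)G-p\big)q.
\end{equation}
For $n=2$ this is the equation of the BD effective velocity. In that case, maximum principles for the two velocities divided by $r$ are used in \cite{HL}.

\subsection{The initial data}
By \eqref{large}, we can fix $\theta$ with $\frac32<\theta<\min\{2,\frac{2m}{3\delta-1}\}$. Put $\vartheta=\theta/m<1$ and $\vartheta_1=\vartheta(1-n)_+$. Then
\[
\vartheta(3\delta-1)+\vartheta_1=\vartheta\max\{3\delta-1,m\}<2.
\]
Fix $k\in(\max\{2,M\},3)$, and then $\sigma>0$ with
\begin{equation}\label{sigma}
\sigma<\min\{\tfrac12,k-2\},\qquad \vartheta(3\delta-1)+\vartheta_1+4\sigma\le2.
\end{equation}
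Let $\omega=\min\{5,m+1\}$, so that $\omega+n-2>0$, and let $\varkappa=|n-3|/(\omega+n-2)$. If $\omega=5$ then $\varkappa<1$, and if $\omega=m+1$ then $\varkappa<2$. In both cases
\begin{equation}\label{gap}
c_0:=\omega+1+m-m\varkappa>0.
\end{equation}

Large constants $N,K\ge2$ and a small constant $a\le\frac12$ will be chosen, in this order, in Lemma \ref{core}. Last of all we take $T$ large. Constants $C$ do not depend on $T$, and $o(1)$ refers to $T\to\infty$. With a small fixed $\varsigma>0$, set
\begin{gather*}
\varepsilon=T^{-\varsigma},\qquad\ell=\varepsilon^{-7}T^{3b-2m},\qquad L=\varepsilon\ell^{-5/3},\\
\xi_j=\varepsilon^2T^{-b}K^{-j},\qquad a_j=aT^{-m}K^{-j\theta}\qquad(j\ge0).
\end{gather*}
Condition \eqref{large} says that $2m-3b>\frac32$. The condition $\gamma>\gamma_*$ says that
$\frac{2(\gamma-\delta)}{\delta-1}(2m-3b)>1-3(\gamma-\delta)$.
So we can choose $\varsigma$ such that, for large $T$,
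\begin{equation}\label{par}
\ell\le\varepsilon,\qquad L^{-2}\le\varepsilon^3T^{-5},\qquad\widetilde A\max\{1,T^{1-3(\gamma-\delta)}\}\le\varepsilon^2.
\end{equation}

Let $\psi$ be nonincreasing, equal to $1$ on $[0,1]$, and positive exactly on $[0,2)$, with all its positive powers smooth. In the scaled variables, take
\[
\rho_0(\xi)=\psi(\xi/L)\Big(1+\sum_{j\ge0}a_j\big(1-\psi(\xi/\xi_j)\big)\Big)^{1/\delta}.
\]
We call $[\xi_j,2\xi_j]$ the $j$-th layer. Since $\gamma>\delta$ and $\theta>\frac32$, the squares of the two norms in $(A_1)$, computed in the original variables, are at most
\begin{equation}\label{small}
C\ell^5L^3+C\ell^{-1}\Big(\sum_ja_j^2\xi_j^{-3}+L^{-3}\Big)\le C\varepsilon .
\end{equation}

For $\xi\ge2L$ we have $\rho=0$ and $G=0$. The function $G$ is $C^{1/2}$ in $r$ up to the center. For $r>0$, the functions $\rho^{\delta-1}$ and $G$ have two H\"older continuous $r$-derivatives. By Schauder theory, $G$ and $G'$ are $C^1$ in $t$ and $C^2$ in $r$ where $t>1$ and $0<\xi<2L$. The pointwise computations below are therefore valid.

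We separate from $q$ the part carried by the layers. Along particle paths, define
\begin{gather*}
P=\exp\Big(-\int_1^tp\,\frac{\dd\tilde t}{\tilde t}\Big),\qquad q^\sharp=q(1,\xi)\mathbf 1_{\{\xi\le2\xi_0\}}\,t(t\lambda)^{1-n}P\ge0,\\
f=q-q^\sharp,\qquad W=f+G.
\end{gather*}
Then \eqref{G0} and \eqref{qG} become
\begin{equation}\label{G}
\begin{split}
DG+(1+m)G-mW={}&d(G''+3G')+q^\sharp\big(\delta G'+m(1+G)-p\big)\\
&+f(\delta G'+mG-p)-G^2,
\end{split}
\end{equation}
\begin{equation}\label{W}
DW+\big(n-2+(n-1)G+p\big)W=\big(n-3+(n-2)G+p\big)G.
\end{equation}
At $t=1$ we have $G=0$ and $|W|+|W'|\le CL^{-2}\mathbf 1_{[L,2L]}$.

\subsection{A priori assumptions and the structure of the core}
Put
\begin{gather*}
\zeta=\xi/\xi_0,\qquad\widehat\zeta=\lambda\zeta=\frac r{t\xi_0},\qquad\Theta=(t/T)^m,\qquad\phi=\varepsilon^2(t/T)^\omega,\\
\cR=\xi_0^2t^{2b}=\varepsilon^4(t/T)^{2b},\qquad\cV(t)=\{\xi\le t^{-b}\}=\{\cR\zeta^2\le1\}.
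\end{gather*}
Here $\cR$ is the Reynolds number of the core, and $\cV(t)$ is the zone dominated by viscosity. We consider only $t\le C_*T$, where $C_*=3X_*a^{-1/m}$ and $X_*=X_*(K)$ is defined in Lemma \ref{core}. Then $\cV(t)\supset\{\zeta\le C^{-1}\varepsilon^{-2}\}$. Since $\omega<m+2b$, we also have
\begin{equation}\label{Re}
\Theta\le C,\qquad\phi\le C\varepsilon^2,\qquad(\phi+\Theta)\cR\le C\varepsilon^2\phi.
\end{equation}

We use three barriers:
\[
g=\frac1{1+\widehat\zeta^{\sigma}},\qquad\Phi=\phi+\Theta\widehat\zeta^{-2},\qquad B=\sum_{i\ge0}N^{i+1}\Psi\Big(\frac r{R_i(t)}\Big).
\]
Here $R_i(t)=r(t,\xi_i)$ and $\Psi(z)=(z_*^2+z^2)^{-k/2}$, where $z_*>0$ satisfies $k>M(1+z_*^2)$. With a prime on $\Psi$ meaning $z\partial_z$, direct computation gives
\begin{equation}\label{bar}
\begin{gathered}
g'=-\sigma g(1-g),\qquad g''+3g'\le-2\sigma g(1-g),\\
-k\Psi\le\Psi'\le0,\qquad\Psi''+3\Psi'<0,\qquad\Psi'+M\Psi<0\ \text{ for }z\ge1.
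\end{gathered}
\end{equation}
We shall have $K^k\ge2N$. Thus, while the solution is regular, the series $B$ converges for $r>0$, and $B\to\infty$ as $r\to0$.

Assume that the solution is regular on $[1,t_1]$, with $t_1\le C_*T$, and that on this interval
\begin{align}
&-\phi(1+\varepsilon g)\le G\le\phi(1+\varepsilon g)+\Theta B,\tag{H1}\\
&p\le\varepsilon,\tag{H2}\\
&\delta\int_{\cV(t)}\frac{|f|}d\frac{\dd r}r\le\log2,\tag{H3}\\
&|G'|\le\Phi\log T,\quad|W'|\le\Phi\log^2T\qquad\text{for }\zeta\ge1/\varepsilon.\tag{H4}
\end{align}
All these inequalities are strict at $t=1$. We shall prove that they remain strict. First, (H1), (H2) and \eqref{kin} give
\begin{equation}\label{low}
1+G\ge\tfrac12,\qquad\tfrac12\le P\le1,\qquad\lambda(t,\xi)\ge\tfrac12\lambda(\tilde t,\xi)\ \text{ for }\tilde t\le t.
\end{equation}
In particular $\lambda\ge\frac12$.

\begin{lemma}\label{core}
The constants $N,K,a$ can be chosen so that the following hold. In $\cV(t)$, the density is comparable to a nondecreasing function of $\xi$, and
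\begin{gather}
t\lambda(t,\xi_j)\le X_*a_j^{-1/m}\qquad(j\ge0),\label{stretch}\\
\lambda\le C\max\{1,\zeta^{-\vartheta}\},\qquad d^{-1}\le C\cR\zeta^2\lambda^{3\delta-1}.\label{ld}
\end{gather}
For all $\xi>0$,
\begin{gather}
B\le C\min\{\zeta^{-\sigma},\zeta^{-k}\},\label{B1}\\
\Theta d(B''+3B')+\delta q^\sharp\big(\Theta(B'+MB)+2M\big)\le0.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $C_0$ denotes constants independent of $N,K,a$.

\textbf{Step 1:} Monotonicity. Let $Q=\exp\big(\delta\int_0^rfd^{-1}\dd\tilde r/\tilde r\big)$ and $\Pi=\rho^\delta/Q$. By (H3), $Q\in[\frac12,2]$ in $\cV(t)$. The definition of $q^\sharp$ and the identity $\rho r^2r_\xi=\rho_0\xi^2$ give
\begin{equation}\label{Pi}
\partial_\xi\Pi=Q^{-1}P\,(t\lambda)^{-n}\partial_\xi\rho_0^\delta\ge0\qquad\text{in }\cV(t).
\end{equation}
As $1\le\rho_0\le2$ there, \eqref{mass} yields, in $\cV(t)$,
\begin{equation}\label{mono}
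\rho^{-1}\le C_0(t\lambda)^3,\qquad\lambda(t,\xi)\le C_0\lambda(t,\tilde\xi)\ \text{ for }\tilde\xi\le\xi.
\end{equation}
The first inequality gives the bound on $d^{-1}$ in \eqref{ld}, with a constant $C_0$. The second gives $1\le r/R_j\le C_0$ in the $j$-th layer. There, by \eqref{bar}, the terms $i>j$ of $B'+MB$ are negative, the term $i=j$ is at most $-N^{j+1}/C_0$, and the terms $i<j$ add up to at most $C_0N^j$. So we can fix $N$ such that
\begin{equation}\label{layer}
B'+MB\le-2M,\qquad B''+3B'\le-1\qquad\text{in every layer}.
\end{equation}

\textbf{Step 2:} The bound on stretching. Let $\Lambda_j=t\lambda(t,\xi_j)$. Integrating \eqref{Pi} over the $j$-th layer and using \eqref{mono}, we find $\rho^\delta\ge a_j\Lambda_j^{-n}/C_0$ on $[2\xi_j,\xi_{j-1}]$. Then \eqref{mass} gives
\[
\Lambda_{j-1}^3\le C_0K^{-3}\Lambda_j^3+C_0\big(a_j^{-1}\Lambda_j^n\big)^{1/\delta}.
\]
For $X_j=a_j^{1/m}\Lambda_j$ this reads
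\[
X_{j-1}^3\le C_0K^{-3(1-\vartheta)}X_j^3+C_0K^{3\vartheta}X_j^{n/\delta}.
\]
Fix $K$ with $C_0K^{-3(1-\vartheta)}\le\frac12$ and $K^{(1-\vartheta)\sigma}\ge2N$. Since $n/\delta<3$, we may define $X_*\geq 1$ by $X_*^{3-n/\delta}=2C_0K^{3\vartheta}$. Then $X_j\le X_*$ implies $X_{j-1}\le X_*$. \emph{Because the solution is regular}, $\lambda(t,\cdot)$ is bounded, and so $X_j\to0$ as $j\to\infty$. Descending induction proves \eqref{stretch}.

For $t\ge T$, \eqref{stretch} and \eqref{mono} give \eqref{ld}. Also $\Theta\ge1$, so \eqref{bar} and \eqref{layer} give \eqref{B2}.

\textbf{Step 3:} The times $t\le T$. In this step the constants do not depend on $a$. Suppose that $\Pi(\cdot,2\xi_0)\le2\Pi(\cdot,0)$ up to time $t$. By \eqref{mass}, $R_i/R_0\le CK^{-i}$, so $B\le C$ at $\xi=\xi_0$. Then (H1) gives $\lambda(t,\xi_0)\le C$. By \eqref{mass} and \eqref{mono}, it follows that $\lambda\le C$ in $\cV(t)$ and $\Pi(t,0)\ge t^{-3\delta}/C$. On the other hand, \eqref{Pi} gives
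\[
\Pi(t,2\xi_0)-\Pi(t,0)\le Ct^{-n}\sum_ja_j\le Ca\Theta t^{-3\delta}.
\]
For small $a$ this improves the supposition, which therefore holds for all $t\le\min\{T,t_1\}$. This proves \eqref{ld}. Moreover, in the $j$-th layer, $q^\sharp/d\le Ca_j(t\lambda)^m\le Ca\Theta$. For small $a$, \eqref{B2} follows from \eqref{layer}.

\textbf{Step 4:} The size of $B$. By \eqref{low} and \eqref{ld}, $R_i/r\le CK^{-(1-\vartheta)i}/\zeta$. Since $\Psi(z)\le C\min\{z^{-\sigma},z^{-k}\}$ and $K^{(1-\vartheta)\sigma}\ge2N$, summation gives \eqref{B1}.
\end{proof}

\subsection{Estimates on $G$ and $W$}
The error terms will be measured by
\[
\cE=(\phi+\Theta)\min\{\zeta^{-\vartheta_1-3\sigma},\zeta^{-k}\}.
\]

\begin{lemma}\label{GW}
The inequalities \textup{(H1)} and \textup{(H3)} are strict on $[1,t_1]$. For $\zeta\ge1$ we have $\lambda\approx1$ and $|G|+|W|\le C\Phi$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Estimates on $W$. By \eqref{W}, along a particle path,
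\begin{multline*}
|W(t)|\le t^{2-n}\lambda^{1-n}|W(1)|\\
+\int_1^t\Big(\frac t{\tilde t}\Big)^{2-n}\Big(\frac{\lambda(t)}{\lambda(\tilde t)}\Big)^{1-n}\big(|n-3|+C|G|+\varepsilon\big)|G|\frac{\dd\tilde t}{\tilde t}.
\end{multline*}
Both $\omega$ and $m$ exceed $2-n$, and $t^{2-n}L^{-2}\le\varepsilon\phi$ by \eqref{par}.

If $\zeta\ge1$, then $|G|\le(1+\varepsilon)\phi+C\Theta\zeta^{-k}$ by (H1) and \eqref{B1}. Hence $\lambda(t)/\lambda(\tilde t)=1+O(\phi(t)+\Theta(t)\zeta^{-k})$, and
\[
|W|\le(\varkappa+o(1))\phi+C\Theta\zeta^{-k}.
\]
This proves the last assertion of the lemma. If $\zeta\le1$, then $(\lambda(t)/\lambda(\tilde t))^{1-n}\le C\zeta^{-\vartheta_1}$ by \eqref{low} and \eqref{ld}, and we get
\[
|G|\le C(\phi+\Theta)\zeta^{-\sigma},\qquad|W|\le C(\phi+\Theta)\zeta^{-\vartheta_1-2\sigma}.
\]
In both regions,
\begin{equation}\label{err}
\begin{gathered}
|W|\le(\varkappa+o(1))\phi+C\cE,\qquad|f|\le C(\phi+\cE),\\
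\Theta B+(|G|+|f|)(\phi+\Theta B+p)\le o(1)\phi+C\cE.
\end{gathered}
\end{equation}

\textbf{Step 2:} Comparison with the viscosity. We have $\zeta/2\le\widehat\zeta\le C\max\{1,\zeta\}$, so $g(1-g)\ge C^{-1}\min\{\zeta^\sigma,\zeta^{-\sigma}\}$. By \eqref{sigma}, \eqref{Re} and \eqref{ld},
\begin{equation}\label{absorb}
\cE\le C\varepsilon^2\phi\,d\,g(1-g)\ \text{ in }\cV(t),\qquad\cE\le C\varepsilon^2\phi\ \text{ outside }\cV(t).
\end{equation}
The second bound uses only $\zeta^{-k}\le\cR$. In $\cV(t)$ we also have $\phi\le\cE$ for $\zeta\le1$, and $\phi/d\le C\phi\cR\widehat\zeta^2$ for $\zeta\ge1$. Since $\dd r/r=\dd\widehat\zeta/\widehat\zeta$, the integral in (H3) is at most $C\phi=o(1)$.

\textbf{Step 3:} The upper barrier. Suppose that $G$ touches $\overline G=\phi(1+\varepsilon g)+\Theta B$ at some point. Then $t>1$ and $0<\xi<2L$. At this point $G'=\overline G'$, $G''\le\overline G''$ and $DG\ge D\overline G$. In particular $|G'|\le\phi+k\Theta B$. Since $D\log(r/R_i)=G-G(t,\xi_i)\le1+G$, \eqref{bar} gives $DB\ge-k(1+G)B$. Also $Dg=Gg'$. So, by \eqref{err},
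\[
D\overline G\ge\omega\phi-\varepsilon\phi|G|-k(1+G)\Theta B\ge(\omega-o(1))\phi-C\cE.
\]
Hence the left side of \eqref{G} is at least $(c_0-o(1))\phi-C\cE$. By \eqref{bar}, \eqref{B2} and \eqref{err}, the right side is at most $-2\sigma\varepsilon\phi\,d\,g(1-g)+o(1)\phi+C\cE$. Therefore
\begin{equation}\label{contra}
(c_0-o(1))\phi+2\sigma\varepsilon\phi\,d\,g(1-g)\le C\cE.
\end{equation}
For large $T$ this contradicts \eqref{absorb}.

\textbf{Step 4:} The lower barrier. Suppose that $G$ touches $-\phi(1+\varepsilon g)$. This cannot happen at $r=0$: since $G\in C^{1/2}$ and $\sigma<\frac12$, (H1) would then fail nearby. So again $0<\xi<2L$. At the contact point $G'=-\varepsilon\phi g'\ge0$, and hence the $q^\sharp$ term in \eqref{G} is nonnegative. The remaining terms are estimated as in Step 3, with the signs reversed. We arrive once more at \eqref{contra}.
\end{proof}

\subsection{The upper bound of the density}

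\begin{lemma}\label{dens}
We have $\rho\le Ct^{-3}$, and \textup{(H2)} and \textup{(H4)} are strict on $[1,t_1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} The density. For $\zeta\ge1/\varepsilon$ we have $\Phi\le C\varepsilon^2$ and $\int_1^t\Phi\dd\tilde t/\tilde t\le C\varepsilon^2$. By \eqref{kin}, (H4) and Lemma \ref{GW}, it follows that $\lambda=1+o(1)$ and $\rho\approx\rho_0t^{-3}$ there. The monotonicity in Lemma \ref{core} extends the bound $\rho\le Ct^{-3}$ to $\zeta\le1/\varepsilon$. By \eqref{par}, $p\le C\varepsilon^2<\varepsilon$.

\textbf{Step 2:} The boundary $\zeta=1/\varepsilon$. Let $F=G'$ and $V=W'$. For $\zeta\ge2$ we have $q=f$ and $d'=(\delta-1)f-2d$. Fix a time, and let $d_0=\varepsilon^2/\cR\ge1$ at that time. Consider the region $\frac1{4\varepsilon}\le\widehat\zeta\le\frac4\varepsilon$, over the preceding interval of length $1/d_0$ in $\log t$. There $d\approx d_0$ and $|d'|\le Cd_0$. In the variables $(d_0\log t,\log\widehat\zeta)$, \eqref{G0} is thus an equation as in Lemma \ref{grad}, whose solution and source are $O(\Phi)$. If the interval reaches below $t=1$, we extend $G$ and the source by zero. We conclude that $|F|\le C\Phi$ at $\zeta=1/\varepsilon$.

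\textbf{Step 3:} The region $\zeta\ge1/\varepsilon$. Differentiating \eqref{G0} and \eqref{W} gives
\begin{align}
DF+(1+m)F-mV&=d(F''+F'-6F)+(2\delta-1)fF'+Q_1,\label{F}\\
DV+(n-2)V&=(n-3)F+Q_2.\label{V}
\end{align}
Since $f'=V-F$ and $p'=(\gamma-\delta)pf/d$, the remainders satisfy
\[
|Q_1|+|Q_2|\le C(|G|+|f|+|F|+p)(|F|+|V|)+Cpf^2/d.
\]
In $\cV(t)$ we have $d\ge C^{-1}$, so $f^2/d\le C\Phi$. Outside $\cV(t)$, the interval $[r/2,2r]$ lies in $\{\zeta\ge1/\varepsilon\}$. Lemma \ref{glaeser}, applied to $t\rho^{\delta-1}$, then gives
\[
f^2/d\le C\sup_{[r/2,2r]}(|f|+|f'|)\le C\Phi\log^2T.
\]
Hence $|Q_1|+|Q_2|=o(1)\Phi$. Integrating \eqref{V} with the help of (H4), we find
\[
|V|\le\big((\varkappa+o(1))\phi+C\Theta\zeta^{-2}\big)\log T<\Phi\log^2T.
\]
Suppose that $F$ or $-F$ touches $\Phi\log T$. By Step 2, this happens where $\zeta>1/\varepsilon$ and $\xi<2L$. We have $D\Phi\ge\omega\phi$, $|\Phi'|\le2\Phi$ and $\Phi''+\Phi'-6\Phi\le-4\Phi$. So \eqref{F}, \eqref{Re} and \eqref{ld} give, at the contact point,
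\[
(c_0-o(1))\phi+4d\phi\le C\Theta\zeta^{-2}\le C\Theta\cR(1+d)\le C\varepsilon^2\phi(1+d).
\]
This is impossible for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $T$ so large that the lemmas above apply and \eqref{small} implies $(A_1)$. The strict form of (H1)-(H4) is an open condition in time. Indeed, $G$, $W$ and $p$ vanish for $\xi\ge2L$. Near the center, $B\to\infty$ and $|f|/d=O(r)$, locally uniformly in time. By Lemmas \ref{GW} and \ref{dens}, (H1)-(H4) therefore hold as long as the solution is regular and $t\le C_*T$. For such $t$, \eqref{low} and \eqref{stretch} give
\[
\frac t2\le t\lambda(t,\xi_0)\le X_*a^{-1/m}T=\frac13C_*T.
\]
So the regular solution cannot reach the time $C_*T$. The bound on $\rho$ is contained in Lemma \ref{dens}.\qed

\section{Local-in-time well-posedness}

We return to the variables $(\tau,y)$, and put $w=v-\widehat v$ and $Z=(h,c,w)$. We need the local theory of \cite[\S4, \S7]{XZ} in the following form.

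\begin{theorem}\label{local}
Assume \eqref{phys}, $(A_2)$ and $Z(0)\in H^s$. Then \eqref{ns} has a unique regular solution on a maximal interval $0\le\tau<\tau^*$. On compact subintervals,
\[
Z\in L^\infty H^s\cap CH^{s'}\quad(s'<s),\qquad h\nabla^{s+1}w\in L^2L^2.
\]
If $\tau^*<\infty$, then $|\nabla Z|_\infty$ is unbounded. Given $\tau_0$, if $\|Z(0)\|_s$ is small enough, then $\tau^*>\tau_0$ and $\|Z\|_s\le C(\tau_0)\|Z(0)\|_s$ on $[0,\tau_0]$.
\end{theorem}

\begin{proof}
The function $Z$ solves \eqref{sys}, with $w$ in place of $v$, up to three kinds of additional terms. These are $\widehat v\cdot\nabla Z$, products of $\nabla\widehat v$ with $Z$, and, in the last equation, $hf$ with
\[
f=h\dv\St(\widehat v)+\tfrac{2\delta}{\delta-1}\St(\widehat v)\nabla h.
\]
By Proposition \ref{burgers}, multiplication by $\nabla\widehat v$ is bounded on $H^j$ for $0\le j\le s$, and the first two kinds contribute $C\|Z\|_s^2$ to the $H^s$ energy inequality. Also $\|f\|_{s-1}\le C\|h\|_s$ and $|f|_\infty\le C(|h|_\infty+|\nabla h|_\infty)$. For $|a|=s$, the commutator $[\partial^a,h]f$ is handled by Moser's inequality. In $\int h\partial^af\cdot\partial^aw$ we integrate by parts once. The proof of Lemma \ref{energy}(a) with $\chi=1$, in which we now keep half of the dissipation, and the $L^2$ estimate then give, for an equivalent $H^s$ norm,
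\begin{equation}\label{tame}
\frac{\dd}{\dd\tau}\|Z\|_s^2+C^{-1}|h\nabla^{s+1}w|_2^2\le C\big(|h|_\infty,|c|_\infty,|\nabla Z|_\infty\big)\|Z\|_s^2.
\end{equation}
This uses neither the signs of $h,c$ nor the relation between them.

To construct a solution from any data in $H^s$, add the viscosity $\epsilon\Delta Z$, and multiply $\widehat v$ in the term $\widehat v\cdot\nabla Z$ by a smooth cutoff at radius $1/\epsilon$. The resulting strongly parabolic system has local $H^s$ solutions, which satisfy \eqref{tame} uniformly in $\epsilon$. Local compactness gives a solution as $\epsilon\to0$. It is continuous in $L^2$, because $DZ\in L^\infty L^2$, and hence in $H^{s'}$. The transport equations preserve the signs of $h,c$ and their relation, so we recover a regular solution as in \cite[\S8]{XZ}. Uniqueness of regular solutions is proved in \cite[\S7.2]{XZ}, by an $L^2$ estimate which needs only \eqref{phys}. The last two assertions follow from \eqref{tame} and the transport equations.
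\end{proof}

\section{Global-in-time well-posedness}

We now prove Theorem \ref{T2}. As in the two-tier energy method of Guo-Tice \cite{GT}, the highest norm is allowed to grow, while a lower norm decays. Here the decay is measured separately on each particle path.

\subsection{The a priori assumption}
We shall choose $\eta>0$ small, then $\tau_0$ large, and then $D_0$ small. Constants $C$ may depend on $\eta$, but not on $\tau_0$, $D_0$ or the path. The symbol $o(1)$ refers to $\tau_0\to\infty$. We require $10\eta\le\min\{1,b,b_\gamma\}$, and in Case III also $8\eta\le\sigma_*-b$.

Let $Y(\tau)$ be an integral curve of $v$ which does not lie in the vacuum. Set
\[
\bar h=h(0,Y(0))e^{-b\tau},\qquad\bar c=c(0,Y(0))e^{-b_\gamma\tau},\qquad r_0=\bar h(0)+\bar c(0).
\]
In Case III we have $b_\gamma<b$, and $\bar h$ is a fixed multiple of $e^{-\tau/2}\bar c^{\,\iota}$, with $1-\iota=1/(2\sigma_*)$. So there is a unique time $\tau_1$ at which $\bar h=\bar c$, and
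\begin{equation}\label{tau1}
r_0\approx e^{-(\sigma_*-b)\tau_1},\qquad\bar h+\bar c\le Ce^{-\sigma_*\min\{\tau,\tau_1\}-8\eta|\tau-\tau_1|}.
\end{equation}
For small $D_0$, we have $\tau_1\ge2\sigma_*\tau_0/b$ on every path. Define
\[
\Upsilon(\tau)=\exp\big(-\eta\min\{\tau,\ \tau_0+|\tau-\tau_1|\}\big).
\]
In Cases I and II, and on vacuum paths, put $\Upsilon=e^{-\eta\tau}$. In all cases $\int_0^\infty\Upsilon\le3/\eta$, and $\Upsilon\le e^{-\eta\tau_0}$ for $\tau\ge\tau_0$.

By Theorem \ref{local}, for small $D_0$ we have $\|Z\|_s+|\nabla Z|_\infty\le e^{-\tau_0}$ on $[0,\tau_0]$. Assume that, on some interval $[0,\bar\tau]$ with $\bar\tau\ge\tau_0$,
\begin{equation}\label{boot}
|\nabla Z(\tau,Y(\tau))|\le\Upsilon(\tau)\qquad\text{on every path}.
\end{equation}
Then $|\nabla U|\le C\Upsilon$ by Proposition \ref{burgers}. Hence the flow of $v$ is bi-Lipschitz with a uniform constant $C_1$, and $h\approx\bar h$, $c\approx\bar c$ along each path.

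\subsection{Energy estimates}
Fix a path outside the vacuum. Let $B_\varrho$ be the ball with center $Y(\tau)$ and radius
\[
\varrho=(\bar h+\bar c)\Upsilon^{-4}.
\]

\begin{lemma}\label{high}
For $\tau_0\le\tau\le\bar\tau$, we have $|\nabla U|\le C\Upsilon$ on $B_\varrho$ and
\[
\varrho^{s-\frac52}\|\nabla^sU\|_{L^2(B_\varrho)}\le C\Upsilon^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Cases I and II. Here $\Upsilon$ does not depend on the path, so the first claim is clear. In all three cases, Lemma \ref{energy}(a) with $\chi=1$ and $\epsilon=e^{-\eta\tau_0}$, together with Lemma \ref{GN}(i), gives
\begin{equation}\label{glob}
|\nabla^sU|_2\le Ce^{((m-b)_++o(1))(\tau-\tau_0)}.
\end{equation}
In Case I, $b_\gamma\ge b$, so $\varrho\le Ce^{-(b-4\eta)\tau}$. The second claim follows from \eqref{cond} and \eqref{glob} if $\eta$ is small. In Case II, $h\le Ce^{-\tau/2}c$. Lemma \ref{energy}(b) then gives $|\nabla^sU|_2\le Ce^{o(1)\tau}$, while $\varrho\le Ce^{-6\eta\tau}$. The claim follows again.

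\textbf{Step 2:} Localization in Case III. Let $\mathcal B$ be the ball of radius $2C_1r_0$ about $Y(\tau)$. A path that meets $\mathcal B$ starts within distance $2C_1^2r_0$ of $Y(0)$. Since $|\nabla h(0)|_\infty\le CD_0$ and $r_0\le2\bar h(0)$, its initial value of $h$ is within a factor $2$ of $\bar h(0)$. Its time $\tau_1$ therefore differs from ours by $O(1)$. Thus
\[
h\approx\bar h,\qquad c\approx\bar c,\qquad|\nabla U|\le C\Upsilon\qquad\text{on }\mathcal B.
\]
Let $\chi$ be transported by $v$ from a standard cutoff, equal to $1$ within distance $r_0$ of $Y(0)$ and to $0$ beyond distance $2r_0$. Then $\operatorname{supp}\chi\subset\mathcal B$ and $|\nabla\chi|\le C/r_0$. Since $\varrho\le r_0e^{-6\eta\tau_0}$, we have $\chi=1$ on $B_\varrho$. This gives the first claim.

Next, $(h+c)|\nabla\chi|\le Ce^{-b_\gamma\tau}$. Distinguishing whether or not $\chi\ge e^{-b_\gamma\tau/2}$, we get
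\[
e^{-2b_\gamma\tau}\chi^{J-2}\le\Upsilon^2\big(\chi^J+e^{-Jb_\gamma\tau/2}\big).
\]
By \eqref{glob}, we can fix $J$ so large that $e^{-Jb_\gamma\tau/2}|\nabla^sU|_2^2\le C$. Lemma \ref{GN} now yields
\begin{align}
\int\Omega\cM^2&\le C\Upsilon^2\big(E+r_0^{5-2s}\big),\label{M1}\\
\int\Omega\cM^2&\le C\Upsilon^2|\nabla^3U|_2^2\qquad\text{if }s=3.\label{M2}
\end{align}

\textbf{Step 3:} The local energy. Put $\Gamma=(s-\frac52)\sigma_*$ and $\tau_2=(1-\frac b{2\sigma_*})\tau_1\ge\tau_0$. By \eqref{tau1}, $r_0^{5-2s}\le Ce^{2\Gamma(\tau_2-\tau_0)}$. We claim that
\begin{equation}\label{loc}
E\le Ce^{2\Gamma(\min\{\tau,\tau_1\}-\tau_0)}.
\end{equation}
The two choices of $k$ in Lemma \ref{energy} give equivalent energies, and we apply that lemma with $\epsilon=\Upsilon$.

Let first $\tau\le\tau_1$. If $m-b<\Gamma$, then \eqref{loc} follows from \eqref{glob}. Otherwise $s=3$ and $m-b=\Gamma$. On $[\tau_0,\tau_2]$ we have $\Upsilon\le e^{-\eta b\tau/(2\sigma_*)}$. So Lemma \ref{energy}(a), \eqref{M2} and \eqref{glob} give, for large $\tau_0$,
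\[
\frac{\dd E}{\dd\tau}\le2\Gamma E+C\Upsilon|\nabla^3U|_2^2\le2\Gamma E+Ce^{2\Gamma(\tau-\tau_0)}e^{-\eta b\tau/(4\sigma_*)}.
\]
On $[\tau_2,\tau_1]$ we use \eqref{M1} instead, and get
\[
\frac{\dd E}{\dd\tau}\le(2\Gamma+C\Upsilon)E+C\Upsilon e^{2\Gamma(\tau-\tau_0)}.
\]
Gronwall's inequality proves \eqref{loc} up to $\tau_1$.

For $\tau\ge\tau_1$, Lemma \ref{energy}(b) applies with $\omega=Ce^{-(b-b_\gamma)(\tau-\tau_1)}$. With \eqref{M1} it gives
\[
\frac{\dd E}{\dd\tau}\le C(\Upsilon+\omega^2)\big(E+r_0^{5-2s}\big).
\]
The coefficient has a bounded integral, so \eqref{loc} holds for all $\tau\le\bar\tau$.

Finally, \eqref{tau1} and \eqref{loc} give
\[
\varrho^{s-\frac52}E^{\frac12}\le C\exp\Big(-\big(s-\tfrac52\big)\big((\sigma_*-4\eta)\tau_0+4\eta|\tau-\tau_1|\big)\Big)\le C\Upsilon^2.\qedhere
\]
\end{proof}

\subsection{Decay of the gradient}

\begin{lemma}\label{decay}
On every path, $|\nabla Z(\tau,Y(\tau))|\le C\Upsilon^2$ for $\tau_0\le\tau\le\bar\tau$.
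\end{lemma}

\begin{proof}
In the vacuum $Z=0$, so $\nabla Z=0$ in its interior. By continuity, it suffices to treat paths outside the vacuum. Take $j\in C_c^\infty(\{|z|<1\})$ such that $\int j\pi=\pi(0)$ for all polynomials $\pi$ of degree at most $s-2$. Then $\int\pi\dv(zj)=0$ for these polynomials. Set
\[
\mathcal A(\tau)=\int\nabla U(\tau,Y(\tau)+\varrho z)\,j(z)\dd z.
\]
By Lemma \ref{high} and the Sobolev and Poincar\'e inequalities, $\nabla U$ differs on $B_\varrho$ from such a polynomial by at most $C\Upsilon^2$. Hence
\begin{equation}\label{moll}
|\mathcal A-\nabla U(\tau,Y)|+\Big|\int\nabla U(\tau,Y+\varrho z)\dv(zj)\dd z\Big|\le C\Upsilon^2.
\end{equation}
Differentiating in time, we have
\[
\frac{\dd\mathcal A}{\dd\tau}=\int\Big(D\nabla U+\big(v(\tau,Y)-v\big)\cdot\nabla^2U+\frac{\dd\varrho}{\dd\tau}\,z\cdot\nabla^2U\Big)j\dd z.
\]
After an integration by parts, the second term is $O(\Upsilon^2)$. So is the third, by \eqref{moll} and $|\dd\varrho/\dd\tau|\le C\varrho$.

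For the first term, note that $D\nabla U=\nabla DU+O(\Upsilon^2)$ and $h+c\le C\Upsilon\varrho$ on $B_\varrho$. Let $\mathsf D$ multiply the components $h,c,v$ by $b,b_\gamma,1$ respectively. By \eqref{sys},
\[
DU+\mathsf DU=\dv O(\varrho^2\Upsilon^3)+O(\varrho\Upsilon^2)\qquad\text{on }B_\varrho.
\]
Moving the derivatives onto $j$, we obtain $|\dd\mathcal A/\dd\tau+\mathsf D\mathcal A|\le C\Upsilon^2$. Now $|\mathcal A(\tau_0)|\le Ce^{-\tau_0}$, the function $\log\Upsilon$ is $\eta$-Lipschitz, and $\mathsf D\ge10\eta$. Therefore $|\mathcal A|\le C\Upsilon^2$. The lemma follows from \eqref{moll} and Proposition \ref{burgers}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For large $\tau_0$, Lemma \ref{decay} improves \eqref{boot} by a factor $\frac12$. By continuity, \eqref{boot} holds on all of $[0,\tau^*)$. Theorem \ref{local} then gives $\tau^*=\infty$. The stated bounds follow from $(1+t)\nabla_xu=\mathbb I_3+\nabla_yv$ and $h\approx\bar h$.\qed

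\section{Proof of Theorem \ref{T3}}

Since $\sigma_*\ge b$, condition \eqref{cond} holds whenever $m<(s-\frac32)b$. For $s=3$ this gives (2). For $s=8$ it gives (1), because $m<3\delta<\frac{13}4(3\delta-2)$ when $\delta>1$.

Under \eqref{large} we have $\gamma_*<\delta+\frac13$. In Case III, the inequality $m-b\le\frac12\sigma_*$ is equivalent to $\gamma\le\gamma_*$, and in Case II no condition is needed. So Theorem \ref{T2} gives $(G_3)$ for $\gamma\le\gamma_*$. Since $u_0=x$ satisfies $(A_2)$, Theorem \ref{T1} shows that $(G_3)$ fails for $\gamma>\gamma_*$.\qed

\section{Appendix}

The first lemma collects Gagliardo-Nirenberg inequalities. Localized versions like (ii) appear, for example, in \cite{KS}.

\begin{lemma}\label{GN}
Let $0<\Upsilon\le C$, let $\nabla^2U\in H^{s-2}$, and let $\mathcal B$ be a ball of radius $r$.
\begin{itemize}
\item[(i)] If $|\nabla U|_\infty\le\Upsilon$, then $|\cN|_2\le C\Upsilon|\nabla^sU|_2$.
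\item[(ii)] Suppose that $|\nabla U|\le\Upsilon$ on $\mathcal B$, $\operatorname{supp}\chi\subset\mathcal B$, $0\le\chi\le1$, $|\nabla\chi|\le C/r$ and $J\ge2s$. Then
$\int\chi^J\cN^2\le C\Upsilon^2\big(\int\chi^J|\nabla^sU|^2+r^{5-2s}\big)$.
\item[(iii)] If $s=3$ and $|\nabla U|\le\Upsilon$ on $\mathcal B$, then $\|\cN\|_{L^2(\mathcal B)}\le C\Upsilon|\nabla^3U|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from H\"older's inequality and the Gagliardo-Nirenberg bounds for $\nabla^{i+1}U$ in $L^{2(s-1)/i}$. On a ball $B$ of radius $r_B$ on which $|\nabla U|\le\Upsilon$, the same bounds give
\[
\|\cN\|_{L^2(B)}\le C\Upsilon\big(\|\nabla^sU\|_{L^2(B)}+r_B^{1-s}\|\nabla U-(\nabla U)_B\|_{L^2(B)}\big),
\]
where $(\nabla U)_B$ is the mean value. For $s=3$, the second term in the bracket is at most $C|\nabla^2U|_6\le C|\nabla^3U|_2$. This proves (iii). For (ii), use Besicovitch's theorem to cover $\{\chi>0\}$, with bounded overlap, by balls with centers $y_i$ and radii $r\chi(y_i)/C$, on which $\chi\approx\chi(y_i)$. Square the inequality on each ball, multiply by $\chi(y_i)^J$, and sum.
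\end{proof}

\begin{lemma}[{\cite[Chapter III, \S11]{LSU}}]\label{grad}
Let $G_\tau=a_2G_{zz}+a_1G_z+a_0$ in $(-1,0]\times(-1,1)$, where $C^{-1}\le a_2\le C$ and $|\partial_za_2|+|a_1|\le C$. Then
$|G_z(0,z)|\le C'(\sup|G|+\sup|a_0|)$ for $|z|\le\frac12$, with $C'$ depending only on $C$.
\end{lemma}

The last lemma is a local form of Glaeser's inequality, a version of which is also applied to $\rho^{\delta-1}$ in \cite{HL}.

\begin{lemma}\label{glaeser}
Let $0\le H\in C^2([r/2,2r])$ and $S=\sup|H_{rr}|+2|H_r(r)|/r$. Then $H_r(r)^2\le2SH(r)$.
\end{lemma}

\begin{proof}
We may assume $S>0$. The number $z=-H_r(r)/S$ satisfies $|z|\le r/2$. Taylor's formula gives $0\le H(r+z)\le H(r)-H_r(r)^2/(2S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

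\bibitem{FHL} J. Fan, X. Huang and M. Lei, Global regularity for 3D compressible Navier-Stokes equations with arbitrarily large radial data: removing the upper bound on the BD viscosity exponent, arXiv:2612.38985.

\bibitem{GLZ} Y. Geng, Y. Li and S. Zhu, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow with vacuum, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 727--775.

\bibitem{Gr} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \emph{Indiana Univ. Math. J.} 47 (1998), 1397--1432.

\bibitem{GT} Y. Guo and I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 459--531.

\bibitem{HL} X. Huang and B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier-Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.

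\bibitem{KS} E. Kuwert and R. Sch\"atzle, Gradient flow for the Willmore functional, \emph{Comm. Anal. Geom.} 10 (2002), 307--339.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LW} Li and Wu, A sharp viscosity threshold for three-dimensional radial compressible flow with $H^3$ data, arXiv:2612.27118.

\bibitem{LX} J. Li and Z. Xin, Global existence of weak solutions to the barotropic compressible Navier-Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{LPZ} Y. Li, R. Pan and S. Zhu, On classical solutions for viscous polytropic fluids with degenerate viscosities and vacuum, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 1281--1334.

\bibitem{RT} K. Rajagopal and N. Tripuraneni, Bulk viscosity and cavitation in boost-invariant hydrodynamic expansion, arXiv:0908.1785.

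\bibitem{Se} D. Serre, Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible, \emph{Ann. Inst. Fourier} 47 (1997), 139--153.

\bibitem{VY} A. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier-Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

\bibitem{XZ} Z. Xin and S. Zhu, Global well-posedness of regular solutions to the three-dimensional isentropic compressible Navier-Stokes equations with degenerate viscosities and vacuum, \emph{Adv. Math.} 393 (2021), 108072. Numbering refers to arXiv:1806.02383.

\bibitem{ZZZ} J. Zhang, L. Zhao and S. Zhu, Global well-posedness of classical solutions to the vacuum free boundary problem of the 3D degenerate compressible Navier-Stokes equations, arXiv:2612.18132.

\end{thebibliography}
\end{document}
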